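\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{question}[lem]{Question}

\title{Recognizing the degree sequences of line graphs is NP-complete.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP-complete to decide whether a sequence of integers is the degree sequence of a line graph, or of the line graph of a tree. On the other hand, a sequence with even sum is the degree sequence of a line graph as soon as each of its values $d$ is repeated $(1+o(1))d^{3/2}$ times, and this bound is asymptotically sharp.
\end{abstract}

\maketitle

\section{Realization of a sequence by a line graph.}

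Let $G$ be a finite simple graph. Its \emph{line graph} $L(G)$ has the edges of $G$ as vertices, two of them being adjacent when they share an endpoint. The \emph{weight} of an edge $e=uv$ is
\[
w(e)=\deg_G(u)+\deg_G(v),
\]
so the degree of $e$ in $L(G)$ is $w(e)-2$. For instance, a triangle with a pendant edge has weights $5,5,4,4$, and its line graph has degrees $(3,3,2,2)$. The sequence $(3,1,1,1)$ belongs only to the star $K_{1,3}$, which is not a line graph.

\begin{question}\label{question}
Given a sequence $\mathbf d=(d_1,\dots,d_n)$ of nonnegative integers, is there a graph $G$ such that $L(G)$ has degree sequence $\mathbf d$?
\end{question}

Such a graph $G$ is a \emph{root} of $\mathbf d$, and a sequence which has a root is \emph{line-graphical}.

\subsection{Notation}
All graphs are finite and simple. Isolated vertices do not affect the line graph, so we assume that roots have none. We write $[m]=\{1,\dots,m\}$. The \emph{weights} of a sequence $\mathbf d$ are the numbers $d_i+2$, and $m_s$ denotes the multiplicity of the weight $s$. Thus a root of $\mathbf d$ is a graph with exactly $m_s$ edges of weight $s$, for every $s$.

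\subsection{Related work.}
The degree sequences of arbitrary graphs are described by the inequalities of Erd\H os and Gallai \cite{EG}. The search for similar descriptions inside a given class of graphs is a classical subject, surveyed in \cite{Rao81}. For line graphs, Rao \cite{Rao77} characterized the sequences \emph{all} of whose realizations are line graphs. Question \ref{question} was studied in 1980 by Bauer \cite{Bauer}, who answered it for constant sequences, for sequences with maximum at most $3$, and for sequences with maximum $n-1$ or $n-2$. More recently, Caro, Lauri and Zarb \cite{CLZ} determined which numbers of vertices and edges a line graph can have, that is, the possible lengths and sums of line-graphical sequences. To our knowledge, neither a general criterion nor the complexity of Question \ref{question} was known.

The problem is well understood if one prescribes, for each edge $uv$, its \emph{type} $\{\deg_G(u),\deg_G(v)\}$ rather than its weight. The following theorem goes back to Patrinos and Hakimi; see \cite{CDEM} for this formulation.

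\begin{theorem}[\cite{PH,CDEM}]\label{thm:types}
Let $(J_{ab})_{a,b\geqslant1}$ be a symmetric array of nonnegative integers with finite support, and define $n_a$ by
\begin{equation}\label{eq:count}
a\,n_a=J_{aa}+\sum_{b\geqslant 1}J_{ab}.
\end{equation}
There is a graph with exactly $J_{ab}$ edges of type $\{a,b\}$, for all $a,b$, if and only if every $n_a$ is an integer and
\begin{equation}\label{eq:capacity}
J_{aa}\leqslant\binom{n_a}{2},\qquad J_{ab}\leqslant n_an_b\quad(a\neq b).
\end{equation}
\end{theorem}

Some other realization problems are hard because they can encode the partitioning of numbers. This is the case when each vertex is given its degree and the sum of the degrees of its neighbors \cite{EM}, or when one looks for a multigraph with given degrees and as few distinct edges as possible \cite{HWW}. Our reduction is of this kind. It starts from the restricted numerical three-dimensional matching problem.

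\begin{theorem}[Yu, Hoogeveen, Lenstra, \cite{YHL}]\label{thm:YHL}
Given integers $c_1,\dots,c_m\in\{2,\dots,2m\}$, it is NP-complete to decide whether there are two permutations $\lambda,\mu$ of $[m]$ such that
\begin{equation}\label{eq:perm}
\lambda(j)+\mu(j)=c_j\qquad\text{for all }j\in[m].
\end{equation}
\end{theorem}

\subsection{Statement of the main results.}
Our main theorem determines the complexity of Question \ref{question}.

\begin{theorem}\label{thm:hard}
Deciding whether a sequence is line-graphical is NP-complete. Moreover, for every class $\mathcal C$ of graphs containing all trees, it is NP-hard to decide whether a sequence has a root in $\mathcal C$.
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, line graphs therefore have no analogue of the Erd\H os--Gallai criterion that can be checked in polynomial time. The same holds if the root must be connected, bipartite or planar.

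The hard sequences that we construct contain values with few repetitions. When all values are repeated often enough, the only obstruction is the parity of the sum, and we find the threshold asymptotically.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that every weight $s$ occurring in $\mathbf d$ satisfies
\[
m_s\geqslant s^{3/2}+15\,s^{5/4}.
\]
Then $\mathbf d$ is line-graphical if and only if $d_1+\dots+d_n$ is even.
\item[(ii)] For every $s\geqslant64$, there is an even integer $n>s^{3/2}-3s$ such that the constant sequence $(s-2,\dots,s-2)$ of length $n$ is not line-graphical.
\end{enumerate}
\end{theorem}

Finally, Theorem \ref{thm:types} gives two algorithms. The first shows that large entries are necessary for hardness.

\begin{theorem}\label{thm:algo}
For a sequence of length $n$ and maximum $\Delta<n$, Question \ref{question} can be decided in time $f(\Delta)\,n$ for some computable function $f$, and also in time $2^{O(\sqrt n\log n)}$.
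\end{theorem}

\section{Proof of Theorem \ref{thm:hard}.}

A root of a sequence of length $n$ has $n$ edges and at most $2n$ vertices, so the problem is in NP. For hardness, the difficulty is that the sequence does not tell us the degrees of the root, nor even its number of vertices: a weight $s$ may be split as $a+(s-a)$ in many ways. We first describe sequences for which the degrees are forced.

Let $V$ be a set of $k\geqslant 1$ elements. Fix integers $D$, $(D_v)_{v\in V}$, $(t_v)_{v\in V}$ and $\sigma_1,\dots,\sigma_q$ such that
\begin{equation}\label{eq:hypD}
D\geqslant k^2+20k,\qquad D\leqslant D_v\leqslant\frac{5D}4,\qquad |D_u-D_v|\geqslant5k\quad(u\neq v),
\end{equation}
and
\begin{equation}\label{eq:hypt}
0\leqslant t_v\leqslant k-1,\qquad\sum_{v\in V}t_v=2q,\qquad\sigma_j\geqslant2D.
\end{equation}
Let $\mathbf d$ be the sequence whose weights are the following:
\begin{itemize}
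\item the \emph{low} weights: $D_v+1$, repeated $D_v-t_v$ times, for each $v\in V$;
\item the \emph{high} weights: $\sigma_1,\dots,\sigma_q$.
\end{itemize}
A \emph{skeleton} is a graph $H$ on $V$ such that $\deg_H(v)=t_v$ for all $v$, and such that the numbers $D_u+D_v$, for $uv\in E(H)$, form the multiset $\{\sigma_1,\dots,\sigma_q\}$.

\begin{lem}\label{lem:skeleton}
Up to isomorphism, the roots of $\mathbf d$ are exactly the graphs obtained from a skeleton by attaching $D_v-t_v$ leaves to each vertex $v\in V$.
\end{lem}

\begin{proof}
In such a graph $v$ has degree $D_v$. The pendant edges then give the low weights and the skeleton gives the high weights, so it is a root.

Conversely, let $G$ be a root. It has $\sum_vD_v-q\leqslant5kD/4$ edges. Call a vertex \emph{heavy} if its degree is greater than $D/2$, and \emph{light} otherwise. The degrees sum to at most $5kD/2$, so there are fewer than $5k$ heavy vertices. Every weight is greater than $D$, so every edge has a heavy endpoint. Consequently
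\begin{equation}\label{eq:light}
1\leqslant\deg_G(y)<5k\qquad\text{for every light vertex }y.
\end{equation}

\emph{Edges with a light endpoint.} Let $x$ be heavy. It has more than $D/2-5k\geqslant k^2/2\geqslant q$ light neighbors. Only $q$ edges have a high weight, so some edge from $x$ to a light vertex has a low weight, say $D_v+1$. By \eqref{eq:light},
\begin{equation}\label{eq:heavy}
D_v-5k<\deg_G(x)\leqslant D_v.
\end{equation}
Again by \eqref{eq:light}, the weight of any other edge from $x$ to a light vertex differs from $D_v+1$ by less than $5k$. The other low weights differ from $D_v+1$ by at least $5k$, and the high weights by at least $3D/4-1\geqslant5k$. Hence \emph{all} the edges from $x$ to light vertices have weight $D_v+1$. We say that $x$ has \emph{class} $v$.

\emph{Edges with two heavy endpoints.} By \eqref{eq:heavy}, such an edge has weight greater than $2D-10k\geqslant5D/4+1$, so its weight is high. Together with the previous paragraph, this shows that the edges between heavy vertices are exactly the $q$ edges of high weight.

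\emph{Each class has exactly one vertex.} Fix $v\in V$. There are $D_v-t_v>0$ edges of weight $D_v+1$, and each joins a light vertex to a vertex of class $v$. By \eqref{eq:heavy}, a vertex of class $v$ has more than $D_v-10k\geqslant D_v/2$ light neighbors. Two such vertices would give more than $D_v$ edges of weight $D_v+1$. There is therefore a unique vertex of class $v$, which we identify with $v$, and it has exactly $D_v-t_v$ light neighbors.

\emph{The degrees are forced.} Let $H$ be the subgraph induced on the heavy vertices. The upper bound in \eqref{eq:heavy} now reads $\deg_H(v)\leqslant t_v$. Both sides of this inequality sum to $2q$ over $V$, so equality holds for every $v$. Thus $\deg_G(v)=D_v$. It follows that the light neighbors of $v$ have degree $1$ and that $H$ is a skeleton.
\end{proof}

We now encode an instance $c_1,\dots,c_m$ of Theorem \ref{thm:YHL}. Take
\[
V=\{x_1,\dots,x_m,y_1,\dots,y_m,z\},\qquad k=2m+1,\qquad D=120km.
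\]
Define labels $\ell$ and degrees $t$ by
\[
\ell(x_i)=i,\quad\ell(y_i)=2m+i,\quad\ell(z)=6m,\qquad\quad t_{x_i}=2,\quad t_{y_i}=1,\quad t_z=m,
\]
and put $D_v=D+5k\,\ell(v)$. Here $q=2m$, and we choose the high weights
\[
2D+5k(2m+c_j)\quad\text{and}\quad2D+5k(6m+j),\qquad j\in[m].
\]
The labels are distinct, $5k\cdot6m=D/4$ and $120m\geqslant k+20$, so \eqref{eq:hypD} holds; \eqref{eq:hypt} is immediate. The resulting sequence $\mathbf d$ has length $O(m^3)$ and can be computed in polynomial time.

\begin{lem}\label{lem:reduction}
If \eqref{eq:perm} has a solution, then $\mathbf d$ has a root which is a tree. Otherwise, $\mathbf d$ has no root.
\end{lem}

\begin{proof}
A skeleton is a graph on $V$ with degrees $t_v$ whose edges $uv$ have label sums $\ell(u)+\ell(v)$ equal to $2m+c_j$ and $6m+j$, for $j\in[m]$.

If $\lambda,\mu$ solve \eqref{eq:perm}, the edges $zx_j$ and $x_{\lambda(j)}y_{\mu(j)}$, for $j\in[m]$, form a skeleton. It is a tree, and it remains a tree when leaves are attached.

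Conversely, suppose that $\mathbf d$ has a root. By Lemma \ref{lem:skeleton} there is a skeleton $H$. The label sums of the five kinds of pairs lie in disjoint intervals:
\[
\begin{array}{c|c|c|c|c}
x_ix_j&x_iy_j&y_iy_j&zx_j&zy_j\\ \hline
{[2,2m]}&[2m+2,4m]&[4m+2,6m]&[6m+1,7m]&[8m+1,9m]
\end{array}
\]
Hence the edge of $H$ with sum $6m+j$ is $zx_j$. The remaining edges can be listed as $x_{\lambda(j)}y_{\mu(j)}$, $j\in[m]$, where $\lambda,\mu:[m]\to[m]$ satisfy $\lambda(j)+\mu(j)=c_j$. Since $t_{x_i}=2$ and $t_{y_i}=1$, these edges cover each $x_i$ and each $y_i$ exactly once. So $\lambda$ and $\mu$ are permutations.
\end{proof}

If $\mathcal C$ contains all trees, Lemma \ref{lem:reduction} shows that $\mathbf d$ has a root in $\mathcal C$ exactly when \eqref{eq:perm} has a solution. With Theorem \ref{thm:YHL}, this proves Theorem \ref{thm:hard}.

\section{Proof of Theorem \ref{thm:threshold}.}

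The roots in (i) will be disjoint unions of two kinds of graphs. The first is the complete bipartite graph $K_{a,s-a}$, for $1\leqslant a<s$. All its edges have weight $s$, and their number is
\begin{equation}\label{eq:Kas}
a(s-a)=a(s-1)-a(a-1).
\end{equation}
The second kind serves to correct parities.

\begin{lem}\label{lem:subdivision}
Let $b_1,\dots,b_r$ be positive integers with even sum $2h$, all at most $h$. There is a graph whose weights are $b_i+2$ repeated $b_i$ times, for $i\in[r]$.
\end{lem}

\begin{proof}
Take vertices $v_1,\dots,v_r$, and form a list of length $2h$ in which each $v_i$ occupies $b_i$ consecutive positions. For $j\in[h]$, positions $j$ and $j+h$ hold different vertices. Join both to a new vertex of degree $2$. The resulting graph is simple and $v_i$ has degree $b_i$.
\end{proof}

To use \eqref{eq:Kas}, we need to write a given number economically as a sum of terms $a(a-1)$. This is a variant of the problem of sums of squares of the parts of a partition studied by Reznick \cite{Rez}; the following simple bound is enough.

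\begin{lem}\label{lem:four}
Every even integer $R\geqslant0$ can be written as $R=\sum_{j=1}^4a_j(a_j-1)$ with positive integers $a_j$ satisfying $a_1+\dots+a_4\leqslant\sqrt R+5R^{1/4}+4$.
\end{lem}

\begin{proof}
Let $a_1$ be the largest integer with $a_1(a_1-1)\leqslant R$, so that $1\leqslant a_1\leqslant\sqrt R+1$. The remainder $R'=R-a_1(a_1-1)$ is even and smaller than $2a_1$, hence $R'\leqslant2\sqrt R$. By Gauss's theorem, every nonnegative integer is a sum of three triangular numbers. Applied to $R'/2$, this gives $R'=\sum_{j=2}^4a_j(a_j-1)$ with $1\leqslant a_j\leqslant\sqrt{R'}+1\leqslant\sqrt2\,R^{1/4}+1$. Finally, $3\sqrt2\leqslant5$.
\end{proof}

We can now treat a single weight.

\begin{lem}\label{lem:single}
Let $s\geqslant2$ and $N\geqslant s^{3/2}+5s^{5/4}+7s$ be integers with $Ns$ even. There is a graph with $N$ edges, all of weight $s$.
\end{lem}

\begin{proof}
For $s=2$, take a matching. Let $s\geqslant3$, and let $A$ be the integer such that
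\[
R:=A(s-1)-N\in\{2,\dots,s\}.
\]
Then $A>N/s\geqslant\sqrt s+5s^{1/4}+7$. Put $\varepsilon=1$ if $R$ is odd, and $\varepsilon=0$ otherwise. If $s$ is odd, then $N$ and $R$ are even. So when $\varepsilon=1$, the integer $s$ is even, and Lemma \ref{lem:subdivision} with $b_1=b_2=b_3=s-2$ gives a graph $T$ with $3(s-1)-3$ edges, all of weight $s$.

The number $R-3\varepsilon$ is even and lies in $[0,s]$. Write it as $\sum_{j=1}^4a_j(a_j-1)$ by Lemma \ref{lem:four}. Since $a_j(a_j-1)\leqslant s$ and $s\geqslant3$, we have $a_j<s$. Moreover
\[
B:=A-3\varepsilon-(a_1+\dots+a_4)\geqslant0.
\]
Take the disjoint union of the four graphs $K_{a_j,s-a_j}$, of $B$ stars $K_{1,s-1}$, and of $T$ if $\varepsilon=1$. By \eqref{eq:Kas}, its number of edges is $A(s-1)-(R-3\varepsilon)-3\varepsilon=N$.
\end{proof}

\begin{proof}[Proof of (i)]
The degrees of any graph have an even sum, so the condition is necessary. Suppose that it holds, and call a weight $s$ \emph{bad} if $s\,m_s$ is odd. There is an even number of bad weights, and all are at least $3$. Split them into pairs. For each pair $s>s'$, apply Lemma \ref{lem:subdivision} to the four odd numbers
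\[
s-2,\quad s-2,\quad s-2,\quad s'-2.
\]
We get a graph with $3(s-2)$ edges of weight $s$ and $s'-2$ edges of weight $s'$, and both of these counts are odd.

For each weight $s$ of $\mathbf d$, let $N_s$ be the number of edges of weight $s$ still to be built. Then $s\,N_s$ is even, and
\[
N_s\geqslant m_s-3s\geqslant s^{3/2}+5s^{5/4}+7s.
\]
Lemma \ref{lem:single} provides these edges. The disjoint union of all the graphs obtained is a root of $\mathbf d$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $Q=\lfloor\sqrt s\rfloor\geqslant8$, and choose an even integer $n$ with
\begin{equation}\label{eq:gap}
(Q-1)(s-1)<n<(Q-1)s.
\end{equation}
Then $s^{3/2}-3s<n<s^{3/2}\leqslant s^2/8$. Suppose that some graph has $n$ edges, all of weight $s$.

In a connected component, the degrees alternate between two values $a$ and $s-a$, with $1\leqslant a\leqslant s/2$. If $a=s/2$, the component is regular and has more than $s^2/8$ edges, which is too many. So $a<s/2$, and the component has $p(s-a)$ edges, where $p$ is its number of vertices of degree $s-a$. As the graph is simple, $p\geqslant a$. Therefore
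\[
\max\Big(\frac{ps}2,\;ps-p^2\Big)\leqslant p(s-a)\leqslant p(s-1).
\]
Let $P$ be the sum of the numbers $p$ over all components. Adding these inequalities gives
\[
P\leqslant\frac{2n}s\leqslant\frac s2\qquad\text{and}\qquad Ps-P^2\leqslant n\leqslant P(s-1).
\]
The last inequality and \eqref{eq:gap} imply $P\geqslant Q$. The function $x\mapsto xs-x^2$ increases on $[0,s/2]$, so $n\geqslant Qs-Q^2\geqslant(Q-1)s$. This contradicts \eqref{eq:gap}.
\end{proof}

\section{Proof of Theorem \ref{thm:algo}.}

By Theorem \ref{thm:types}, the sequence $\mathbf d$ is line-graphical if and only if there are nonnegative integers $n_a$ and $J_{ab}=J_{ba}$ satisfying \eqref{eq:count}, \eqref{eq:capacity} and
\begin{equation}\label{eq:sums}
\sum_{a\leqslant b,\ a+b=s}J_{ab}=m_s\qquad\text{for all }s.
\end{equation}

For the first algorithm, let $K=\Delta+2$; only indices $a,b<K$ can occur. If $n_a\geqslant K$, then \eqref{eq:count} gives
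\[
2J_{aa}\leqslant a\,n_a\leqslant n_a(n_a-1),\qquad J_{ab}\leqslant b\,n_b\leqslant n_an_b,
\]
so the inequalities \eqref{eq:capacity} involving $a$ hold automatically. For each $a<K$, either fix a value $n_a<K$ or impose $n_a\geqslant K$. In each of these at most $(K+1)^K$ cases, the remaining conditions form an integer linear program with $O(K^2)$ variables. By Lenstra's theorem \cite{Len}, the feasibility of such a program with $r$ variables and encoding length $L$ can be decided in time $g(r)L^{O(1)}$, with $g$ computable. Here $L\leqslant K^{O(1)}\log(2n)$, and the $m_s$ are found in one pass through $\mathbf d$. This gives the bound $f(\Delta)\,n$.

For the second algorithm, note that the degree sequence of a root is a partition of $2n$. There are $2^{O(\sqrt n)}$ such partitions, and we try each of them. A partition fixes the numbers $n_a$, and fewer than $2\sqrt n$ of these are nonzero. We go through the pairs $a\leqslant b$ with $n_an_b>0$ in nondecreasing order of $a+b$, choosing $J_{ab}\leqslant n$ subject to \eqref{eq:capacity}. To check \eqref{eq:count} and \eqref{eq:sums}, it is enough to remember the partial sums in \eqref{eq:count}, together with the partial sum in \eqref{eq:sums} for the current value of $s$. A choice is discarded as soon as one of them exceeds $2n$. Dynamic programming thus uses at most $(2n+1)^{2\sqrt n+1}$ states at each of $O(n)$ steps, for a total time of $2^{O(\sqrt n\log n)}$.

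\begin{thebibliography}{CDEM15}

\bibitem[Bau80]{Bauer}
D.~Bauer.
Line-graphical degree sequences.
\emph{J. Graph Theory}, 4:219--232, 1980.

\bibitem[CLZ23]{CLZ}
Y.~Caro, J.~Lauri, and C.~Zarb.
The feasibility problem for line graphs.
\emph{Discrete Appl. Math.}, 324:167--180, 2023.

\bibitem[CDEM15]{CDEM}
\'E.~Czabarka, A.~Dutle, P.~L. Erd\H os, and I.~Mikl\'os.
On realizations of a joint degree matrix.
\emph{Discrete Appl. Math.}, 181:283--288, 2015.

\bibitem[EG60]{EG}
P.~Erd\H os and T.~Gallai.
Graphs with prescribed degrees of vertices (in Hungarian).
\emph{Mat. Lapok}, 11:264--274, 1960.

\bibitem[EM18]{EM}
P.~L. Erd\H os and I.~Mikl\'os.
Not all simple looking degree sequence problems are easy.
\emph{J. Comb.}, 9:553--566, 2018.

\bibitem[HWW08]{HWW}
H.~Hulett, T.~G. Will, and G.~J. Woeginger.
Multigraph realizations of degree sequences: maximization is easy, minimization is hard.
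\emph{Oper. Res. Lett.}, 36:594--596, 2008.

\bibitem[Len83]{Len}
H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Math. Oper. Res.}, 8:538--548, 1983.

\bibitem[PH76]{PH}
A.~N. Patrinos and S.~L. Hakimi.
Relations between graphs and integer-pair sequences.
\emph{Discrete Math.}, 15:347--358, 1976.

\bibitem[Rao77]{Rao77}
S.~B. Rao.
Characterization of forcibly line-graphic degree sequences.
\emph{Utilitas Math.}, 11:357--366, 1977.

\bibitem[Rao81]{Rao81}
S.~B. Rao.
A survey of the theory of potentially $P$-graphic and forcibly $P$-graphic degree sequences.
In \emph{Combinatorics and Graph Theory}, Lecture Notes in Math. 885, pages 417--440. Springer, 1981.

\bibitem[Rez89]{Rez}
B.~Reznick.
The sum of the squares of the parts of a partition, and some related questions.
\emph{J. Number Theory}, 33:199--208, 1989.

\bibitem[YHL04]{YHL}
W.~Yu, H.~Hoogeveen, and J.~K. Lenstra.
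Minimizing makespan in a two-machine flow shop with delays and unit-time operations is NP-hard.
\emph{J. Sched.}, 7:333--348, 2004.

\end{thebibliography}

\end{document}
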